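\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

\begin{document}

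\title[Large incident waves]{Existence and nonexistence for large incident waves in nonlinear Helmholtz scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the scattering of bounded incident waves of arbitrary size for the equation $-\Delta u-k^2u=Q(x)|u|^{p-2}u$ in $\R^N$. For $Q\le0$, $N\ge2$ and every $p>2$, we prove an a priori bound and the existence of solutions when $Q$ is bounded, is $O(|x|^{-\alpha})$ with $\alpha>\max\{\frac{N+1}2,p-2\}$, and satisfies a one-sided condition along rays near infinity. This removes the restrictions on the diameter of the support and on the exponent from a theorem of Chen, Ev\'equoz and Weth, and it admits plane waves in media of unbounded support. The threshold $\alpha>p-2$ is sharp for the a priori bound, and the condition at infinity cannot be omitted from it. For a class of star-shaped focusing media and $p\ge\frac{2N}{N-2}$, we show that there is no solution at all once the incident wave is large.
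\end{abstract}
\maketitle

\section{Introduction}

Time-harmonic solutions $e^{-ikt}u(x)$, $k>0$, of the wave equation $\partial_t^2\psi-\Delta\psi=Q(x)|\psi|^{p-2}\psi$ are described by the nonlinear Helmholtz equation
\begin{equation}\label{nlh}
-\Delta u-k^2u=Q(x)|u|^{p-2}u\qquad\text{in }\R^N .
\end{equation}
The real coefficient $Q$ represents a localized medium, which is \emph{defocusing} if $Q\le0$ and \emph{focusing} if $Q\ge0$. The exponent $p=4$ corresponds to the Kerr effect in optics, see \cite{MV,WZ}. By a \emph{free wave} we mean a bounded solution $\phi$ of $\Delta\phi+k^2\phi=0$ in $\R^N$, for instance a plane wave $e^{ikx\cdot\xi}$ with $|\xi|=1$. Given an amplitude $\lambda\ge0$, the stationary scattering problem asks for a solution $u=\lambda\phi+v$ of \eqref{nlh} such that $v$ is \emph{outgoing}, that is,
\begin{equation}\label{rad}
\lim_{R\to\infty}\frac1R\int_{B_R}\Bigl|\nabla v-ik\frac{x}{|x|}v\Bigr|^2dx=0 .
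\end{equation}
Let $\cR_k$ denote convolution with the outgoing fundamental solution
$$
\Phi_k(x)=\frac i4\Bigl(\frac{k}{2\pi|x|}\Bigr)^{\frac{N-2}2}H^{(1)}_{\frac{N-2}2}(k|x|).
$$
For sufficiently decaying $Q$, the problem takes the form
\begin{equation}\label{int}
u=\cR_k\bigl(Q|u|^{p-2}u\bigr)+\lambda\phi,\qquad u\in L^\infty(\R^N).
\end{equation}
This equation is meaningful for every $\phi\in L^\infty(\R^N)$.

For small incident waves, solutions were constructed by Guti\'errez \cite{G}, Jalade \cite{J} and Gell-Redman, Hassell, Shapiro and Zhang \cite{GHSZ}. The more recent treatments of the direct problem in \cite{An,ELLPT,GKM,MV} also rely on smallness conditions. The closest predecessor of the present paper is the work of Chen, Ev\'equoz and Weth \cite{CEW}, who treated large waves by topological methods.

To describe their results, put $\jx=(1+|x|^2)^{1/2}$, and let $L^\infty_\alpha$ be the space of functions $h$ with $\jx^\alpha h\in L^\infty(\R^N)$. Let $\cC_\phi$ be the connected component of $(0,0)$ in the set of solutions $(\lambda,u)\in[0,\infty)\times L^\infty(\R^N)$ of \eqref{int}. For $N\ge3$, $2<p<2^*:=\frac{2N}{N-2}$ and real $Q\in L^\infty_\alpha$ with $\alpha>\frac{N+1}2$, they proved that $\cC_\phi$ is unbounded \cite[Theorem 1.5]{CEW}. This does not exclude blow-up at a finite value of $\lambda$. Their main existence theorem for power nonlinearities \cite[Theorem 1.6]{CEW} states that $\cC_\phi$ reaches every $\lambda>0$ if, in addition, $Q\le0$ and $k\operatorname{diam}(\supp Q)$ does not exceed the first positive zero of the Bessel function $Y_{\frac{N-2}2}$. For $N=3$, the medium must thus be at most a quarter of a wavelength wide.

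Our first result removes the restrictions on the diameter and on $p$, and it allows unbounded supports. We use the following assumptions.
\begin{itemize}
\item[(Q1)] $Q\le0$, and $Q\in L^\infty_\alpha$ for some $\alpha>\max\{\frac{N+1}2,\,p-2\}$.
\item[(Q2)] There are $R_0\ge1$ and $\beta<\frac{(N-1)(p-2)}2$ such that, for a.e.\ $\omega\in S^{N-1}$, the function $r\mapsto r^{-\beta}|Q(r\omega)|$ is nonincreasing on $(R_0,\infty)$.
\end{itemize}
We also write $\|\phi\|_*=\|\phi\|_\infty+\|\nabla\phi\|_{L^\infty(\{|x|>R_0\})}$. This norm is finite for all free waves.

\begin{theorem}\label{thm:main}
Let $N\ge2$, $k>0$ and $p>2$, and assume {\rm(Q1)} and {\rm(Q2)}.
\begin{itemize}
\item[(i)] For every $L>0$ there is $C>0$ such that all solutions of \eqref{int} with $\|\lambda\phi\|_*\le L$ satisfy $\|u\|_\infty\le C$.
\item[(ii)] If $\|\phi\|_*<\infty$, then $\cC_\phi$ meets $\{\lambda\}\times L^\infty(\R^N)$ for every $\lambda\ge0$. In particular, the scattering problem has a solution for every free wave and every amplitude.
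\end{itemize}
If $Q\le0$ is any bounded function with compact support, then {\rm(i)} and {\rm(ii)} hold for all $p>2$, with $\|\cdot\|_\infty$ in place of $\|\cdot\|_*$.
\end{theorem}

Inside $B_{R_0}$, the coefficient is an arbitrary bounded nonpositive function. In particular, the medium may enclose resonant cavities. Outside this ball one may take, for example, $Q=-a(x/|x|)\jx^{-\alpha}$ with any bounded measurable $a\ge0$. If $p\le\frac{N+5}2$, then the decay required in (Q1) is exactly that of \cite[Theorem 1.5]{CEW}. This covers the Kerr case for all $N\ge3$ and the whole range $2<p\le2^*$ for $N\ge4$.

For generic coefficients, neither (Q2) nor the condition $\alpha>p-2$ is needed for existence.

\begin{corollary}\label{cor:generic}
Let $N\ge2$, $p>2$ and $\alpha>\frac{N+1}2$. Let $X$ be the closure in $L^\infty_\alpha$ of the set of bounded nonpositive functions with compact support. There is a dense $G_\delta$ subset of $X$ such that, for every $Q$ in this subset, every $\phi\in L^\infty(\R^N)$ and every $\lambda\ge0$, the set $\cC_\phi$ meets $\{\lambda\}\times L^\infty(\R^N)$.
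\end{corollary}

On the other hand, both conditions are needed for the a priori bound.

\begin{proposition}\label{prop:sharp}
Let $N\ge2$, $k=\lambda=1$ and $p>2$.
\begin{itemize}
\item[(i)] Let $\frac{N+1}2<\alpha\le p-2$ and $Q=-\min\{1,|x|^{-\alpha}\}$, so that {\rm(Q2)} holds. If $R_0$ is large, there are functions $\phi_j$ and corresponding solutions $u_j$ of \eqref{int} with $\sup_j\|\phi_j\|_*<\infty$ and $\|u_j\|_\infty\to\infty$.
\item[(ii)] There is a radial $Q$ with $-e^{-(p-2)|x|/2}\le Q\le0$ for which there are functions $\phi_j$ and corresponding solutions $u_j$ of \eqref{int} with $\|\phi_j\|_{W^{1,\infty}(\R^N)}\to0$ and $\|u_j\|_\infty\to\infty$.
\end{itemize}
\end{proposition}

It is natural to ask whether the sign condition on $Q$ can be dropped as well. Our second main result shows that it cannot. For $s>\frac N2$, equation \eqref{int} still makes sense for compactly supported $Q\in L^s(\R^N)$, and we include such coefficients.

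\begin{theorem}\label{thm:non}
Let $N\ge3$, $k>0$, $p>2$ and $\gamma=\frac{(N-2)p}2-N$. Let $\Omega\ni0$ be a bounded $C^2$ domain which is star-shaped with respect to $0$. Let $Q\in L^s(\R^N)$, $s>\frac N2$, be positive in $\Omega$ and zero outside $\Omega$. Suppose that, for some $c>0$, we have $Q\ge c|x|^\gamma$ near $0$ and
\begin{equation}\label{star}
r\mapsto r^{-\gamma}e^{cr^2}Q(r\omega)\ \text{ is nonincreasing on $(0,\infty)$ for a.e. }\omega\in S^{N-1}.
\end{equation}
Let $\cK$ be a set of nonzero free waves which is compact with respect to locally uniform convergence. Then there is $\lambda^*<\infty$ such that \eqref{int} has no solution for $\phi\in\cK$ and $\lambda>\lambda^*$. If $Q$ is bounded, then $\cC_\phi$ is an unbounded subset of $[0,\lambda^*]\times L^\infty(\R^N)$ for every $\phi\in\cK$.
\end{theorem}

For $\cK$ one may take a single wave or the set of all plane waves. The assumptions on $Q$ hold in each of the following cases:
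\begin{itemize}
\item $p>2^*$, and $Q$ is a positive multiple of $1_\Omega$;
\item $p\ge2^*$ and $Q=(1-|x|^2)_+$, which includes the Kerr case for $N\ge4$;
\item $2<p<2^*$ and $Q=|x|^\gamma(1-|x|^2)_+$, where now $-2<\gamma<0$. For the Kerr case in $\R^3$ we have $\gamma=-1$.
\end{itemize}
In the first two cases, the problem with coefficient $-Q$ is solvable for all amplitudes, whereas the continuum for $+Q$ blows up at bounded amplitude.

\begin{remark}
We do not know whether \eqref{int} is solvable for \emph{every} nonpositive $Q\in L^\infty_\alpha$, $\alpha>\frac{N+1}2$. Proposition~\ref{prop:sharp} only disproves the a priori bound, and the functions $\phi_j$ there are not free waves. Theorem~\ref{thm:non} does not apply to bounded focusing coefficients with $p<2^*$. The constants $C$ and $\lambda^*$ are obtained by compactness and are not explicit.
\end{remark}

The topological framework of this paper is that of \cite{CEW}, but the a priori bounds are obtained differently. In \cite{CEW} they follow from the positivity of $\Re\cR_k$ on small sets. Here we use a radial multiplier of the type introduced by Morawetz \cite{M}; see \cite{LS} for its use with defocusing nonlinearities and \cite{PV} for the linear Helmholtz equation. Since a plane wave carries infinite power, we apply the multiplier to the scattered wave only, and the resulting error terms lead to the threshold $\alpha>p-2$.

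Along an unbounded sequence of solutions, the set $\{Q\ne0\}$ turns into a rough and possibly unbounded Dirichlet obstacle. A similar effect is known for degenerate logistic equations \cite{O}. We exclude nontrivial limits by a uniqueness lemma in the tradition of Rellich and Kato \cite{K}, after splitting off the trapped modes as in resonance problems of Landesman--Lazer type \cite{LL}. In the focusing case, Pohozaev's identity \cite{P} also leads to a Dirichlet obstacle, but it gives an inequality which contradicts Rellich's identity in the exterior domain.

The plan of the paper is as follows. Section~\ref{sec:res} contains the facts we need about the resolvent, and Section~\ref{sec:rel} the uniqueness lemma. The a priori bounds are derived in Section~\ref{sec:ap}. In Section~\ref{sec:pf} we deduce the two theorems and the corollary. Proposition~\ref{prop:sharp} is proved in the appendix.

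\section{Estimates for the resolvent operator}\label{sec:res}

By scaling we assume from now on that $k=1$, and we write $\cR=\cR_1$ and $\Phi=\Phi_1$. We put
$$
r=|x|,\quad \hat x=\frac xr,\quad \nabla_Tv=\nabla v-\hat x\,\partial_rv,\quad n=\frac{N-1}2,\quad c_N=n(n-1),
$$
and $g(z)=|z|^{p-2}z$ for $z\in\C$. Integrals without a specified domain or variable are taken over $\R^N$. Let $\alpha>\frac{N+1}2$. The following results are known for all $N\ge2$.
\begin{itemize}
\item[(R1)] The functions $|\Phi|*\langle\cdot\rangle^{-\alpha}$ and $|\nabla\Phi|*\langle\cdot\rangle^{-\alpha}$ are bounded, and $\cR:L^\infty_\alpha\to L^\infty(\R^N)$ is compact \cite[Proposition 1.1 and Lemma 2.1]{CEW}. For $h\in L^\infty_\alpha$, the function $v=\cR h$ solves $-\Delta v-v=h$, and so it lies in $W^{2,t}_{\loc}$ for all $t<\infty$.
\item[(R2)] For $s>\frac12$ we have the Agmon--H\"ormander estimate \cite{AH}
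$$
\sup_{R\ge1}\frac1R\int_{B_R}\bigl(|\cR h|^2+|\nabla\cR h|^2\bigr)\le C_s\|\jx^sh\|_2^2 .
$$
\item[(R3)] If $V\in L^\infty_\alpha$ is real, $u\in H^2_{\loc}(\R^N)$ solves $-\Delta u-u=Vu$, and $\frac1R\int_{B_R}(|u|^2+|\nabla u|^2)\to0$ as $R\to\infty$, then $u=0$. This is a form of Kato's theorem \cite{K}, see \cite[Proposition 4.1]{CEW}.
\end{itemize}
If $h$ has compact support, the asymptotics of $\Phi$ show that $v=\cR h$ satisfies
\begin{equation}\label{asy}
v=r^{-n}e^{ir}v_\infty(\hat x)+O(r^{-n-1}),\qquad\nabla v=i\hat xv+O(r^{-n-1}).
\end{equation}
A general $h\in L^\infty_\alpha$ is the limit of $h1_{B_j}$ in the norm $\|\jx^s\cdot\|_2$ for some $s>\frac12$. By (R2), $v=\cR h$ is therefore outgoing, and for every $\delta>0$ we have
\begin{equation}\label{wt}
\int\jx^{-1-\delta}\bigl(|v|^2+|\nabla v|^2\bigr)<\infty .
\end{equation}
Moreover, $\cR(h1_{B_j})\to v$ in the norm defined by \eqref{wt}.

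The next lemma is essentially \cite[Proposition 4.2]{CEW}.

\begin{lemma}\label{lem:liou}
If $V\in L^\infty_\alpha$ is real and $u\in H^2_{\loc}(\R^N)$ is an outgoing solution of $-\Delta u-u=Vu$, then $u=0$. In particular, for $h\in L^\infty_\alpha$, the only outgoing solution of $-\Delta v-v=h$ is $\cR h$.
\end{lemma}

\begin{proof}
Green's formula gives $\Im\int_{\partial B_\rho}\bar u\,\partial_ru=0$ for all $\rho>0$. Hence the cross term in \eqref{rad} vanishes, and (R3) applies.
\end{proof}

Let $R_0\ge1$ and $\delta\in(0,1)$. We call $b\in C^\infty([0,\infty))$ \emph{admissible} if $b$ is nondecreasing, vanishes in a neighborhood of $[0,R_0]$, and equals either $1$ or $1-r^{-\delta}$ for large $r$. We then put $d=\operatorname{div}(b\hat x)=b'+\frac{2n}rb$. A computation gives
\begin{equation}\label{Dd}
\Delta d=b'''+\frac{4n}rb''+\frac{4c_N}{r^2}b'-\frac{4c_N}{r^3}b=O(\jx^{-3}).
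\end{equation}

\begin{lemma}\label{lem:mor}
Let $f\in L^\infty_\alpha$ and $v=-\cR f$, so that $\Delta v+v=f$. For admissible $b$ we have
$$
\int\Bigl(b'|\partial_rv|^2+\frac br|\nabla_Tv|^2-\frac{\Delta d}4|v|^2\Bigr)+\Re\int f\Bigl(b\,\partial_r\bar v+\frac d2\bar v\Bigr)\le\Im\int f\bar v .
$$
\end{lemma}

\begin{proof}
Suppose first that $f$ has compact support. Multiply the equation by $b\,\partial_r\bar v+\frac d2\bar v$, take real parts and integrate by parts. The left-hand side, with integrals over $B_\rho$, then equals
$$
\int_{\partial B_\rho}\Bigl[\frac b2\bigl(|\partial_rv|^2-|\nabla_Tv|^2+|v|^2\bigr)+\frac d2\Re(\bar v\,\partial_rv)-\frac{d'}4|v|^2\Bigr].
$$
By \eqref{asy}, this tends to $\|v_\infty\|_{L^2(S^{N-1})}^2$ as $\rho\to\infty$. The expression $\Im\int_{B_\rho}f\bar v=\Im\int_{\partial B_\rho}\bar v\,\partial_rv$ has the same limit, so equality holds.

For general $f$, apply this to $f1_{B_j}$ and let $j\to\infty$. Fatou's lemma handles the term containing $\nabla_Tv$. The other terms converge by the remarks around \eqref{wt}.
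\end{proof}

\section{Nonexistence of waves with zero flux}\label{sec:rel}

The following lemma will be applied to limits of normalized solutions. These limits solve the Helmholtz equation only outside a measurable set, so the lemma is stated in terms of integral relations.

\begin{lemma}\label{lem:rel}
Let $w\in H^1_{\loc}(\R^N)$ satisfy $\int\jx^{-1-\delta}|w|^2<\infty$. Suppose that
\begin{align}
\int\eta|\nabla w|^2&=\int\Bigl(\eta+\frac{\Delta\eta}2\Bigr)|w|^2&&\text{for all real }\eta\in C_c^\infty(\R^N),\label{w1}\\
\int\Bigl(b'|\partial_rw|^2+\frac br|\nabla_Tw|^2\Bigr)&\le\int\frac{\Delta d}4|w|^2&&\text{for all admissible }b.\label{w2}
\end{align}
Then $w=0$ a.e.\ in $\{r>R_0\}$.
\end{lemma}

\begin{proof}
For $r>R_0$ let $y(r)=r^nw(r\,\cdot)\in L^2(S^{N-1})$. With norms taken in this space, put
$$
h=\|y\|^2,\qquad D=\|y'\|^2,\qquad T=r^{-2}\bigl(\|\nabla_{S^{N-1}}y\|^2+c_Nh\bigr).
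$$
Then $h'^2\le4Dh$, and
$$
\int_{\partial B_r}|\partial_rw|^2=D-\frac nrh'+\frac{n^2}{r^2}h,\qquad\int_{\partial B_r}|\nabla_Tw|^2=T-\frac{c_N}{r^2}h .
$$
With radial $\eta$, identity \eqref{w1} shows that $h\in W^{2,1}_{\loc}(R_0,\infty)$ and
\begin{equation}\label{h1}
\tfrac12h''=D+T-h .
\end{equation}
By \eqref{w2}, the integral $I(r)=\int_r^\infty s^{-1}T(s)\,ds$ converges absolutely. Now take admissible functions $b$ with $b=1$ near infinity. By \eqref{Dd} and integration by parts, \eqref{w2} becomes $\int_{R_0}^\infty b'\,(D-\frac14h''+I)\,dr\le0$. Here $b'$ is any nonnegative test function with integral one, so
\begin{equation}\label{h2}
h''\ge4D+4I\qquad\text{a.e.}
\end{equation}
Combining \eqref{h1} and \eqref{h2}, we get $T\ge2I+h$, that is, $(r^2I)'\le-rh$. Thus
\begin{equation}\label{h3}
r^2I(r)\ge\rho^2I(\rho)+\int_r^\rho sh(s)\,ds\qquad\text{for }R_0<r<\rho .
\end{equation}

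We claim that $\liminf_{\rho\to\infty}\rho^2I(\rho)\ge0$. For $N\ge3$ this is clear, since $c_N\ge0$. For $N=2$ we have $\rho^2I(\rho)\ge-J(\rho)$, where
$$
J(\rho)=\frac{\rho^2}4\int_\rho^\infty s^{-3}h(s)\,ds=O(\rho^\delta).
$$
Then \eqref{h3} gives $\int_r^\rho sh\,ds=O(\rho^\delta)$. Summing over dyadic intervals, we obtain $J(\rho)=O(\rho^{\delta-2})$, which proves the claim.

Letting $\rho\to\infty$ in \eqref{h3}, we see that $h$ is integrable at infinity and that $rI(r)\ge\int_r^\infty h\,ds$. Hence
\begin{equation}\label{h4}
h''\ge4D+\frac4r\int_r^\infty h\,ds .
\end{equation}
In particular $h$ is convex, and therefore nonincreasing.

Suppose that $h(r_1)>0$ for some $r_1>R_0$. As long as $h$ stays positive, the function $\nu=-h'/h\ge0$ satisfies
$$
\nu'(r)\le-\frac4{rh(r)}\int_r^\infty h\,ds\le0,
$$
by \eqref{h4} and $h'^2\le4Dh$. Consequently $h(s)\ge h(r)e^{-\nu(r)(s-r)}$ for $s\ge r\ge r_1$. It follows that $h$ and $\nu$ remain positive on $[r_1,\infty)$ and that $\int_r^\infty h\,ds\ge h(r)/\nu(r)$. We conclude that $(\nu^2)'\le-8/r$ on $[r_1,\infty)$, which is impossible.
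\end{proof}

\section{A priori bounds}\label{sec:ap}

In both parts of this section we use an elementary fact. Let $m\ge0$ be nonincreasing on $(a,\rho)$, and let $Y\ge0$ be absolutely continuous on $[a,\rho]$ with $Y(a)=0$. If $mY'$ is integrable, then
\begin{equation}\label{mono}
\int_a^\rho mY'\,dr\ge0 .
\end{equation}
This follows by writing $m=\int_0^\infty1_{\{m>t\}}\,dt$.

\subsection{The defocusing case}

We assume (Q1) and (Q2), and we put $q=-Q$ and $E=\{q>0\}$. Absorbing $\lambda$ into $\phi$, we consider a solution $u=\phi+v$ of
\begin{equation}\label{eqv}
v=-\cR f,\qquad f=q\,g(\phi+v),\qquad\|\phi\|_*\le L .
\end{equation}
Constants may depend on $N$, $p$, $Q$, $R_0$ and $L$, but not on $\phi$ or $u$.

\begin{proposition}\label{prop:ap}
All bounded solutions of \eqref{eqv} satisfy $\|u\|_\infty\le C$.
\end{proposition}

Fix $\delta\in(0,1)$ with
\begin{equation}\label{delta}
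2\alpha>N+1+\delta,\qquad\alpha>1+\delta+(p-3)_+ .
\end{equation}
Let $\sigma$ be a smooth positive radial function which equals $1$ on $B_{R_0+1}$ and $r^{-1-\delta}$ for large $r$. We write $\|z\|_\sigma^2=\int\sigma(|z|^2+|\nabla z|^2)$. By \eqref{delta}, we have $\int q^2/\sigma<\infty$.

We first split off the trapped modes. Let $\cH$ be the space of compactly supported functions in $H^1(\R^N)$ which vanish a.e.\ on $E$. Define
$$
\fa(w,\psi)=\int\bigl(\nabla w\cdot\nabla\bar\psi-w\bar\psi\bigr)
$$
whenever $w,\psi\in H^1_{\loc}$ and one of them has compact support, and let
$$
W=\bigl\{w\in\cH:\ \supp w\subset\overline{B_{R_0}},\ \ \fa(w,\psi)=0\text{ for all }\psi\in\cH\bigr\}.
$$
Since $\|\nabla w\|_2=\|w\|_2$ on $W$, this space has finite dimension. We write
$$
v=z+w_0,\qquad w_0\in W,\qquad z\perp W\ \text{ in }L^2(B_{R_0}).
$$
Then $z=v$ and $\nabla z=\nabla v$ a.e.\ on $E\cup\{r>R_0\}$. Since $\fa(v,\psi)=-\int f\bar\psi$ and $f=0$ outside $E$, we have
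\begin{equation}\label{z1}
\fa(z,\psi)=0\qquad\text{for all }\psi\in\cH .
\end{equation}
In particular $\fa(w_0,z)=0$. If $\eta\in C_c^\infty(\R^N)$ is real and constant on $B_{R_0+1}$, it follows that $\fa(w_0,\eta z)=0$. Hence $\fa(z,\eta z)=-\int\eta f\bar v$, and taking real parts gives
\begin{equation}\label{z2}
\int\eta|\nabla z|^2+\Re\int\eta f\bar v=\int\Bigl(\eta+\frac{\Delta\eta}2\Bigr)|z|^2 .
\end{equation}
By \eqref{wt} and a cutoff argument, \eqref{z2} also holds for $\eta=\sigma$.

We shall estimate the quantity
$$
\cN=\|z\|_\sigma^2+\int\jx^{-1}q|v|^p,
$$
which is finite by \eqref{wt} and the boundedness of $v$. All error terms will be controlled by
$$
e=q\bigl(|v|+|\nabla v|+|v|^{p-1}\bigr).
$$
For example, the inequality $|g(\phi+v)-g(v)|\le C(1+|v|^{p-2})$ implies
\begin{equation}\label{fv}
\bigl|f\bar v-q|v|^p\bigr|\le Ce .
\end{equation}

\begin{lemma}\label{lem:err}
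For every $\eps>0$ there is $C_\eps$ such that $\int e\le\eps\cN+C_\eps$.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives $\int q(|v|+|\nabla v|)\le C\|z\|_\sigma$. For the term $q|v|^{p-1}$ we distinguish three cases.

Where $|v|\le1$, it is at most $q|v|$. Where $|v|\ge\jx/\eps$, it is at most $\eps\jx^{-1}q|v|^p$. At the remaining points of $E$ we have
$$
q|v|^{p-1}\le q\,(\jx/\eps)^{(p-3)_+}|z|^2 .
$$
By \eqref{delta}, this is at most $\eps\sigma|z|^2$ outside a ball whose radius depends only on $\eps$. Inside that ball, $|v|\le\jx/\eps$ gives a bound depending only on $\eps$. The lemma follows from Young's inequality after renaming $\eps$.
\end{proof}

\begin{lemma}\label{lem:nlmor}
Let $c_0=\frac1p\bigl(n(p-2)-\beta\bigr)>0$. For every admissible $b$ there is $C_b$ such that
$$
\int\Bigl(b'|\partial_rz|^2+\frac br|\nabla_Tz|^2+c_0\frac br\,q|v|^p\Bigr)\le\int\frac{\Delta d}4|z|^2+C_b\int e .
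$$
\end{lemma}

\begin{proof}
On $\{r>R_0\}$ consider the locally Lipschitz function
$$
H=\tfrac1p|u|^p-\tfrac1p|\phi|^p-\Re\bigl(g(\phi)\bar v\bigr),
$$
which is nonnegative by convexity. We have
$$
\partial_rH=\Re\Bigl(g(u)\partial_r\bar v+\bigl(g(u)-g(\phi)\bigr)\partial_r\bar\phi-\bar v\,\partial_r[g(\phi)]-g(\phi)\partial_r\bar v\Bigr)
$$
and $|g(u)-g(\phi)|\le C(|v|+|v|^{p-1})$. Since $\|\phi\|_*\le L$, it follows that
\begin{equation}\label{H}
q\bigl|H-\tfrac1p|v|^p\bigr|+\bigl|q\,\partial_rH-\Re(f\partial_r\bar v)\bigr|\le Ce .
\end{equation}
We apply \eqref{mono} on almost every ray, with $m=r^{-\beta}q$ and $Y=b\,r^{N-1+\beta}H$. Integrating over the directions and letting $\rho\to\infty$, we obtain
$$
\int qb\,\partial_rH\ge-\int\Bigl(d+\beta\frac br\Bigr)qH .
$$
The integrals converge absolutely, because $v$ is bounded and $e$ is integrable. Together with \eqref{fv} and \eqref{H}, this gives
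\begin{align*}
\Re\int f\Bigl(b\,\partial_r\bar v+\frac d2\bar v\Bigr)&\ge\int\Bigl(\frac d2-\frac dp-\frac{\beta b}{pr}\Bigr)q|v|^p-C_b\int e\\
&=\int\Bigl(\frac{p-2}{2p}\,b'+c_0\frac br\Bigr)q|v|^p-C_b\int e .
\end{align*}
Moreover, $\Im\int f\bar v\le C\int e$ by \eqref{fv}. Since $b'\ge0$ and $z=v$ on $\{r>R_0\}$, the claim follows from Lemma~\ref{lem:mor}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ap}]
Put $M^2=\int\jx^{-3}|z|^2$.

\emph{Step 1. We show that}
\begin{equation}\label{gard}
\cN\le C(1+M^2).
\end{equation}
Choose an admissible $b$ with $b=1-r^{-\delta}$ for $r\ge R_1$, where $R_1>R_0+1$. By Lemma~\ref{lem:nlmor} and \eqref{Dd},
$$
\int_{\{r>R_1\}}\bigl(\sigma|\nabla z|^2+\jx^{-1}q|v|^p\bigr)\le CM^2+C\int e .
$$
The integral over $B_{R_1}$ obeys the same bound. This follows from \eqref{fv} and \eqref{z2} with a cutoff function $\eta\ge0$ equal to $1$ on $B_{R_1}$. Finally, \eqref{z2} with $\eta=\sigma$ yields
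$$
\int\sigma|z|^2\le\int\sigma|\nabla z|^2+\int\sigma q|v|^p+CM^2+C\int e .
$$
Since $\sigma\le C\jx^{-1}$, we arrive at $\cN\le CM^2+C\int e$. Now Lemma~\ref{lem:err} gives \eqref{gard}.

\emph{Step 2. We show that $M\le C$.}
Suppose that $M_j\to\infty$ along a sequence of solutions, with data $\|\phi_j\|_*\le L$. By \eqref{gard}, the functions $z_j/M_j$ are bounded in the norm $\|\cdot\|_\sigma$. Note that $\jx^{-3}=o(\sigma)$ at infinity. After passing to a subsequence, these functions therefore converge to some $w$ weakly in that norm, strongly in $L^2(\jx^{-3}dx)$, and almost everywhere. In particular $w\ne0$, and $w\perp W$ in $L^2(B_{R_0})$. Moreover,
$$
\int\jx^{-1}q\,|z_j/M_j|^p\le CM_j^{2-p}\to0,
$$
so that $w=0$ a.e.\ on $E$.

By \eqref{z1}, we have $\fa(w,\psi)=0$ for all $\psi\in\cH$. The choice $\psi=\eta w$ gives \eqref{w1}. By Lemma~\ref{lem:err} and \eqref{gard}, we have $M_j^{-2}\int e_j\to0$. Dividing the inequality of Lemma~\ref{lem:nlmor} by $M_j^2$ and using weak lower semicontinuity, we obtain \eqref{w2}. Lemma~\ref{lem:rel} now shows that $w$ vanishes outside $B_{R_0}$. Hence $w\in W$, and therefore $w=0$. This is a contradiction.

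\emph{Step 3. The uniform bound.}
By the first two steps and Lemma~\ref{lem:err}, we have $\int q|v|^{p-1}\le C$. Furthermore,
$$
|v|\le C\,|\Phi|*q+C\,|\Phi|*\bigl(q|v|^{p-1}\bigr).
$$
The first term is bounded by (R1), and the integrals of $|\Phi|$ over unit balls are uniformly bounded. Thus
\begin{equation}\label{L1}
\sup_{x_0\in\R^N}\int_{B_1(x_0)}|v|\le C .
\end{equation}
We have $\Re(f\bar v)\ge0$ where $|v|\ge L$, and $|f|\le C_1$ elsewhere. Kato's inequality $\Delta|v|\ge\Re(\operatorname{sgn}\bar v\,\Delta v)$ therefore gives $\Delta|v|+|v|+C_1\ge0$ in the sense of distributions. Hence the continuous function $(|v(x)|+C_1)\cosh t$ is subharmonic in $(x,t)\in\R^{N+1}$. The mean value inequality and \eqref{L1} imply that $\|v\|_\infty\le C$.
\end{proof}

\subsection{The focusing case}

\begin{proposition}\label{prop:foc}
Under the assumptions of Theorem~\ref{thm:non}, the set of $\lambda\ge0$ for which \eqref{int} has a solution with some $\phi\in\cK$ is bounded.
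\end{proposition}

\begin{proof}
Choose $R$ with $\overline\Omega\subset B_R$, and put
$$
\cB(u)=\int_{\partial B_{2R}}\Bigl[R\bigl(|\partial_ru|^2-|\nabla_Tu|^2+|u|^2\bigr)+\frac{N-2}2\Re(\bar u\,\partial_ru)\Bigr].
$$
A solution $u$ of \eqref{int} is bounded, belongs to $W^{2,s}_{\loc}$, and is smooth outside $\overline\Omega$. Since $s>\frac N2$ and $N\ge3$, we have $\nabla u\in L^t_{\loc}$ for some $t>N$, and $\frac1s+\frac1t<1$. By approximation, $u$ therefore satisfies the Rellich--Pohozaev identity
\begin{equation}\label{RP}
\Re\int_{B_{2R}}(\Delta u+u)\Bigl(x\cdot\nabla\bar u+\frac{N-2}2\bar u\Bigr)=\cB(u)-\int_{B_{2R}}|u|^2 .
\end{equation}
The left-hand side equals $-\int Q\bigl(\frac1p\,x\cdot\nabla|u|^p+\frac{N-2}2|u|^p\bigr)$. Apply \eqref{mono} on almost every ray, with $m$ the function in \eqref{star} and $Y=r^{N+\gamma}e^{-cr^2}|u|^p$. Since $N+\gamma=\frac{(N-2)p}2$, we find
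\begin{equation}\label{poh}
\cB(u)+\frac{2c}p\int|x|^2Q|u|^p\le\int_{B_{2R}}|u|^2 .
\end{equation}

Suppose that there are solutions $u_j$ with $\lambda_j\to\infty$ and $\phi_j\in\cK$. Put
$$
M_j=\lambda_j+\|u_j\|_{L^2(B_{3R})},\qquad w_j=u_j/M_j,\qquad v_j=(u_j-\lambda_j\phi_j)/M_j .
$$
We may assume that $\lambda_j/M_j\to\tau\in[0,1]$ and that $\phi_j\to\phi\in\cK$ locally uniformly. By interior estimates, we may also assume that $w_j$ and $v_j$ converge in $C^2_{\loc}(B_{3R}\setminus\overline\Omega)$.

Let $\chi$ be a smooth function which vanishes on $B_R$ and equals $1$ outside $B_{2R}$. By Lemma~\ref{lem:liou},
$$
\chi v_j=-\cR\bigl(2\nabla\chi\cdot\nabla v_j+v_j\Delta\chi\bigr).
$$
Hence $\chi v_j$ converges uniformly on $\R^N$ to an outgoing function.

Since $\cB(w_j)$ is bounded, \eqref{poh} gives $\int|x|^2Q|u_j|^p\le CM_j^2$. Testing the equation with $\eta^2\bar u_j$, where $\eta\in C_c^\infty(B_{3R}\setminus\{0\})$, we see that $w_j$ is bounded in $H^1_{\loc}(B_{3R}\setminus\{0\})$. Moreover,
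\begin{equation}\label{van}
\int|x|^2Q|w_j|^p\le CM_j^{2-p}\to0 .
\end{equation}
Near the origin, the function $(|x|^2Q)^{-2/(p-2)}$ is bounded by $C|x|^{2-N}$ and hence integrable. By H\"older's inequality and \eqref{van}, $w_j\to0$ in $L^2$ on a small ball around $0$.

Altogether, a subsequence of $(w_j)$ converges in $L^2_{\loc}(\R^N)$ to a function $w\in H^1_{\loc}(\R^N)$ with the following properties. It vanishes in $\Omega$ by \eqref{van}, it solves $\Delta w+w=0$ outside $\overline\Omega$, and $w-\tau\phi$ is outgoing. In addition,
\begin{equation}\label{lim}
\tau+\|w\|_{L^2(B_{3R})}=1,\qquad\cB(w)\le\int_{B_{2R}}|w|^2 .
\end{equation}
As $w$ has zero trace on the $C^2$ boundary $\partial\Omega$, it belongs to $H^2(B_{2R}\setminus\overline\Omega)$. Let $\nu$ be the outer normal of $\Omega$, and let $\partial_\nu w$ be the normal derivative taken from outside. The analogue of \eqref{RP} on $B_{2R}\setminus\overline\Omega$ reads
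$$
\frac12\int_{\partial\Omega}(x\cdot\nu)|\partial_\nu w|^2=\cB(w)-\int_{B_{2R}}|w|^2 .
$$
The right-hand side is nonpositive by \eqref{lim}. On the other hand, $x\cdot\nu\ge0$ on $\partial\Omega$, with strict inequality on a nonempty relatively open set $\Gamma$. Thus $\partial_\nu w=0$ on $\Gamma$, and so $w$ solves the Helmholtz equation in a full neighborhood of $\Gamma$.

The set $\R^N\setminus\overline\Omega$ is connected, so analyticity yields $w=0$. Then $\tau=1$ by \eqref{lim}, and the free wave $\phi$ is outgoing. Lemma~\ref{lem:liou} gives $\phi=0$, which contradicts $\phi\in\cK$.
\end{proof}

\section{Proofs of the main results}\label{sec:pf}

We use the global continuation theorem \cite[Theorem 3.2]{R} in the form stated in \cite[Theorem 6.1]{CEW}. Let $Z$ be a real Banach space, and let $G:\R\times Z\to Z$ be continuous and compact. Suppose that $0$ is the only fixed point of $G(0,\cdot)$ and that its Leray--Schauder index is nonzero. Then the component of $(0,0)$ in $\{(\lambda,u):\lambda\ge0,\ u=G(\lambda,u)\}$ is unbounded.

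The proof of \cite[Theorem 1.5]{CEW} now extends to all dimensions $N\ge2$ and all exponents.

\begin{lemma}\label{lem:cont}
Let $N\ge2$, $p>2$ and $\phi\in L^\infty(\R^N)$, and let $Q\in L^\infty_\alpha$ be real with $\alpha>\frac{N+1}2$. Then $\cC_\phi$ is unbounded. If $Q$ and $\phi$ are radial, the same is true of the corresponding component in the space of radial functions.
\end{lemma}

\begin{proof}
By (R1), the map $G(\lambda,u)=\cR(Qg(u))+\lambda\phi$ is continuous and compact on $\R\times L^\infty(\R^N)$. It preserves radial symmetry if the data are radial. By Lemma~\ref{lem:liou} with $V=Q|u|^{p-2}$, the only fixed point of $G(0,\cdot)$ is $0$. Its index is $1$, because $\|G(0,u)\|_\infty\le C\|u\|_\infty^{p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Proposition~\ref{prop:ap}. If the connected set $\cC_\phi$ missed $\{\lambda\}\times L^\infty(\R^N)$, it would lie in $[0,\lambda)\times L^\infty(\R^N)$. It would then be bounded by (i), contrary to Lemma~\ref{lem:cont}. This proves (ii).

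If $\supp Q\subset B_{R_0}$, then (Q1) and (Q2) hold for every $p>2$. Replacing $\phi$ by $\phi1_{B_{R_0}}$ does not change the equation for $v=u-\lambda\phi$, and $\|\phi1_{B_{R_0}}\|_*\le\|\phi\|_\infty$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
Let $L\in\N$, and let $Q_0\le0$ be bounded with compact support. Choose $M$ larger than the bound given by Theorem~\ref{thm:main} for $Q_0$ and data of supremum norm at most $L+1$.

Let $u$ solve \eqref{int} with coefficient $Q$, where $\|\lambda\phi\|_\infty\le L$ and $\|u\|_\infty=M$. Then $u$ also solves the equation with coefficient $Q_0$ and datum $\lambda\phi+\cR((Q-Q_0)g(u))$. If $Q$ is close enough to $Q_0$ in $L^\infty_\alpha$, this datum has norm at most $L+1$, which is a contradiction.

Hence there is an open dense set $X_L\subset X$ with the following property: for each $Q\in X_L$ there is $M>0$ such that no solution with $\|\lambda\phi\|_\infty\le L$ has norm $M$. By Baire's theorem, $\bigcap_LX_L$ is dense in $X$. Let $Q$ belong to this intersection. If $\cC_\phi$ missed $\{\lambda\}\times L^\infty(\R^N)$, we could choose $L\ge\lambda\|\phi\|_\infty$ and conclude by connectedness that $\cC_\phi\subset[0,\lambda)\times\{\|u\|_\infty<M\}$. This contradicts Lemma~\ref{lem:cont}.
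\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
Combine Proposition~\ref{prop:foc} with Lemma~\ref{lem:cont}.
\end{proof}

\appendix

\section{Unbounded families of solutions in defocusing media}

Here we prove Proposition~\ref{prop:sharp}. Again let $q=-Q$. By Lemma~\ref{lem:liou}, it suffices to construct bounded outgoing solutions $v\in H^2_{\loc}(\R^N)$ of $\Delta v+v=q\,g(v+\phi)$ and to put $u=v+\phi$. All functions below are radial. For $y=r^nv$ we have
$$
r^n(\Delta v+v)=y''+(1-c_Nr^{-2})y .
$$

\begin{proof}[Proof of Proposition~\ref{prop:sharp}(i)]
We construct a wave which is amplified by $\phi$ up to a large radius $R$ and then propagates without forcing. Let $\eps>0$ be small and fixed. Constants are independent of $R$.

\emph{Step 1. An exact outgoing solution for $r\ge R$.}
Put $m=\alpha+n(p-2)>1$ and $K=(\eps R^m)^{1/(p-2)}$. The function $v=Kr^{-n}\rho\,e^{i\theta}$ with $\theta'=\rho^{-2}$ solves $\Delta v+v=q\,g(v)$ for $r\ge R$ if
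\begin{equation}\label{ode}
\rho''+U_\rho(r,\rho)=0,\qquad U=\frac12\Bigl(1-\frac{c_N}{r^2}\Bigr)\rho^2+\frac1{2\rho^2}-\frac\eps p\Bigl(\frac Rr\Bigr)^m\rho^p .
\end{equation}
For small $\eps$, large $R$ and $r\ge R$, we have $U_{\rho\rho}\ge\frac12$ on $[\frac12,2]$. On this interval, $U(r,\cdot)$ has a minimum point $\rho_0(r)\in[\frac34,\frac54]$, and $\rho_0(r)\to1$ as $r\to\infty$. Implicit differentiation gives $|\rho_0'|\le CRr^{-2}$ and $|\rho_0''|\le CRr^{-3}$.

Solve \eqref{ode} backwards from a point $r=S>R$, with the Cauchy data of $\rho_0$. The function
$$
\cE=\tfrac12(\rho'-\rho_0')^2+U(r,\rho)-U(r,\rho_0)
$$
satisfies
$$
\cE'=-\rho_0''(\rho'-\rho_0')+\bigl[\rho_0'U_\rho(r,\rho)+U_r(r,\rho)-U_r(r,\rho_0)\bigr].
$$
As a function of $\rho$, the bracket vanishes to second order at $\rho_0$. Hence
$$
|\cE'|\le CRr^{-3}\sqrt\cE+CRr^{-2}\cE
$$
as long as $\rho\in[\frac12,2]$. Gronwall's inequality gives $\sqrt\cE\le CRr^{-2}\le C/R$, so the solution remains in this interval on $[R,S]$. Letting $S\to\infty$ along a subsequence and using \eqref{ode}, we obtain a solution on $[R,\infty)$ with
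$$
|\rho-\rho_0|+|\rho'|+|\rho''|+|\rho'''|\le CRr^{-2}.
$$
Since $\rho\to1$ and $\rho'\to0$, the corresponding function $v$ satisfies $v'-iv=o(r^{-n})$.

Put $a_1=Kr^{-n}\rho$ and $\mu=\rho^{-2}-(1-qa_1^{p-2})^{1/2}$. We have $qa_1^{p-2}=\eps(R/r)^m\rho^{p-2}$, and \eqref{ode} reads
$$
\rho^{-4}=1-qa_1^{p-2}+\rho''/\rho-c_Nr^{-2}.
$$
It follows that $|\mu|+|\mu'|+|\mu''|\le C/R$ on $[R,2R]$.

\emph{Step 2. Amplification.}
Let $a_0=(\eps r^\alpha)^{1/(p-2)}$, so that $qa_0^{p-2}=\eps$ for $r\ge1$. Since $\alpha\le p-2$, we have $a_0\le r$ there. Let $\chi$ be a smooth cutoff function of $r/R$ which equals $1$ for $r\le R$ and $0$ for $r\ge2R$. For $r\ge1$ define $v=ae^{i\theta}$ by
$$
a=\chi a_0+(1-\chi)a_1,\quad V=qa^{p-2},\quad\theta'=\sqrt{1-V}+(1-\chi)\mu,\quad\theta(1)=0 .
$$
For $r\ge2R$ this is the solution of Step 1, up to a constant phase. For $r\le R$ it does not depend on $R$. We extend it to a fixed smooth radial function on $B_1$.

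On $[1,2R]$, the function $V$ is bounded below by a positive constant and above by $\frac12$. There we also have $a\le Cr$ and
$$
|a'|+|a''|+|a'''|\le Ca/r,\qquad|\theta''|+|\theta'''|\le C/r .
$$
Moreover, $1-V-\theta'^2$ and its derivative are $O(1/r)$. Consequently, the residual
\begin{align*}
F&=\Delta v+v-q\,g(v)\\
&=e^{i\theta}\Bigl[a''+\frac{2n}ra'+i\Bigl(2a'\theta'+a\theta''+\frac{2n}ra\theta'\Bigr)+(1-V-\theta'^2)a\Bigr]
\end{align*}
satisfies $|F|+|F'|\le Ca/r$ on $[1,2R]$, and it vanishes for $r\ge2R$.

Now define $\phi=g^{-1}\bigl((\Delta v+v)/q\bigr)-v$, so that $\Delta v+v=q\,g(v+\phi)$ in $\R^N$. On any fixed ball, $\phi$ is bounded independently of large $R$. For $r\ge R_0$, with $R_0$ large and fixed, we have $|F/(Vv)|\le\frac12$ and
$$
\phi=v\Bigl[g^{-1}\Bigl(1+\frac F{Vv}\Bigr)-1\Bigr].
$$
Since $g^{-1}$ is smooth away from $0$, it follows that $|\phi|+|\phi'|\le Ca/r\le C$ on $[R_0,2R]$. For $r\ge2R$ we have $\phi=0$. Thus $\|\phi\|_*\le C$, whereas $\|v\|_\infty\ge a_0(R)\to\infty$ as $R\to\infty$.
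\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}(ii)]
We define $q$ inductively on a sequence of shells. Choose $r_1\ge1$ with $|c_N|r_1^{-2}\le\frac14$, and put $q=0$ on $B_{r_1}$. Suppose that $q$ has been defined on $B_{r_j}$.

By Theorem~\ref{thm:main}(i) and the radial version of Lemma~\ref{lem:cont}, the problem with coefficient $-q1_{B_{r_j}}$ and incident wave $\lambda\Im\Phi$ has a radial solution for every $\lambda$. This solution satisfies a linear radial equation with a real bounded potential and is regular at $0$. Up to a constant phase, it is therefore a real function $v$. For $r\ge r_j$ the solution has the form $\lambda\Im\Phi+\text{const}\cdot\Phi$, so its Cauchy data at $r_j$ tend to infinity with $\lambda$.

By Sturm comparison, $y=r^nv$ has two consecutive zeros in $[r_j,r_j+8]$. Between them lies a point $R$ with $y'(R)=-y(R)$. After a change of sign we may write $y(R)=e^{2\ell}$, and $\ell\to\infty$ as $\lambda\to\infty$. We keep $v$ on $B_R$, and we put $q=0$ on $B_R\setminus B_{r_j}$.

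Let $\chi$ be a fixed smooth cutoff function on $\R$ which vanishes near $(-\infty,0]$ and equals $1$ on $[1,\infty)$. For $s=r-R\in[0,\ell]$ we redefine
$$
y=e^{2\ell-s}+t\chi(s)e^s,\qquad\text{where }\ t=\frac{1+\zeta}{1-\zeta},\quad\zeta=\frac{(r^n\Phi)'}{r^n\Phi}\Big|_{r=R+\ell}.
$$
As $\ell\to\infty$, both $\zeta$ and $t$ tend to $i$. At $s=\ell$ we have $y'/y=\zeta$. Hence $v=r^{-n}y$ extends to $r>R+\ell$ as a multiple of $\Phi$, and the resulting function $v_j$ is of class $C^1$ and outgoing. On the shell $0\le s\le\ell$ we have $\Delta v_j+v_j=V(v_j+\phi_j)$ with
$$
V=2-c_Nr^{-2},\qquad\phi_j=r^{-n}V^{-1}t\,(\chi''+2\chi')e^s .
$$
This function $\phi_j$ is supported in $\{0\le s\le1\}$, and its $W^{1,\infty}$ norm is $O(r_j^{-n})$. For large $\ell$ we have $|y|\ge\frac12e^\ell$ on the shell. There we define
$$
q=V|v_j+\phi_j|^{2-p}\le C\bigl(r^ne^{-\ell}\bigr)^{p-2}.
$$
Since $r\le r_j+8+\ell$ on the shell, we can fix $\lambda$ so large that $q\le e^{-(p-2)r/2}$ and $|v_j(R)|\ge j$.

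Finally, choose $r_{j+1}>R+\ell+1$ such that $|v_j|+|\nabla v_j|\le1/j$ for $r\ge r_{j+1}-1$. Put $q=0$ for $R+\ell<r<r_{j+1}$. Extend $\phi_j$ by $0$ for $r<R$ and by $-\chi(r-r_{j+1}+1)\,v_j$ for $r>R+\ell$. Then $v_j+\phi_j=0$ for $r\ge r_{j+1}$, so the equation $\Delta v_j+v_j=q\,g(v_j+\phi_j)$ holds in $\R^N$ however $q$ is defined on the later shells. By construction, $\|\phi_j\|_{W^{1,\infty}}\to0$ and $\|v_j+\phi_j\|_\infty\ge j$.
\end{proof}

\end{document}
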